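# A one-step proof of Timár's boundary-connectivity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár extended the boundary-connectivity theorems of Kesten and of Deuschel–Pisztora from $\mathbb Z^d$ to general pairs of graphs. We prove both of his theorems by one short direct argument. We write a path as a mod 2 sum of small cycles and paths, and then delete every vertex outside the region whose boundary is being studied. The surviving pieces contain the required path along the boundary.

## 1. Statement and background

Let $G\subseteq G^+$ be simple graphs on the same vertex set $V$. Call a path or cycle of $G$ **small** if its vertices are pairwise adjacent in $G^+$. (Timár calls such cycles *chordal*.) Sums of paths and cycles are finite sums of edge sets modulo 2. The hypotheses are:

- **(a)** Every cycle of $G$ is a sum of small cycles.
- **(b)** The endpoints of every edge of $G^+$ are joined by a small path.

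The basic example is $G=\mathbb Z^d$ and $G^+=\mathbb Z^{d*}$, the graph joining points at $\ell^\infty$-distance 1.

**Theorem.** *Assume (a) and (b). Let $C\subseteq V$ be connected in $G^+$, and let $D$ be the vertex set of a component of $G-C$. Put*
$$S=\{y\in D: y\text{ has a }G^+\text{-neighbour in }C\},$$
$$T=\{y\in D: y\text{ has a }G\text{-neighbour in }C\}\subseteq S .$$
*Then $S$ is connected in $G$, and $T$ is connected in $G^+$.*

The empty set counts as connected. The graphs need not be connected or locally finite, and $C$ may be infinite.

### Previous work

In $\mathbb Z^d$, the statement about $S$ is due to Kesten [K, Lemma 2.23], with a version for boxes by Hammond [H]. The statement about $T$ is due to Deuschel and Pisztora [DP]. These proofs are topological.

The general statements about $T$ and $S$ are Theorems 3 and 4 of Timár [T2]; Section 3 below gives the translation. His proof builds on his elementary proof [T1] of a theorem of Babson and Benjamini [BB] on minimal cutsets. It is the simplest proof of the general theorems that I know of, and it is the one to which recent papers refer [Ce, FH]. Cannon, Helmuth and Perkins [CHP, §2.3] give a short proof of a special case of the statement about $T$, with $C$ finite and connected in $G$.

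Timár's proof has five steps.

1. He proves that, for any split of a minimal edge cutset into two parts, some generating cycle meets both parts. He refines this so that one of the intersections is odd.
2. He enlarges $G$ to a graph $H$, different for the two theorems, in which the edges from $C$ to the boundary form a minimal cutset.
3. He constructs a generating set for the cycle space of $H$, and applies step 1 to an arbitrary split of the boundary. This settles $T$.
4. For $S$, he argues by cases that the resulting cycle lies in $C\cup S$.
5. He divides that cycle into blocks and counts their boundary edges, to contradict the parity from step 1.

### What is new

The contribution is the proof. It uses no cutsets, no enlarged graph, no second generating set and no splitting of the boundary. One operation, restricting an identity to $D$, replaces the five steps. The statement about $S$, previously the harder one, takes no extra work, because a single chain of paths gives both conclusions.

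Two ingredients come from Timár [T1, T2]: expanding the sum of two paths in generating cycles, and reading off a connection from the vertices of odd degree. Mod 2 arguments of this kind go back to Alexander's lemma and the Mayer–Vietoris sequence in topology. No result from these sources is used.

## 2. The proof

Let $u,v\in S$ be distinct. Join them by a $G$-path $P$ in $D$, and by a $G^+$-path $Q=u\,c_1\cdots c_k\,v$ with $k\ge1$ and all $c_j\in C$. By (b), replace each edge of $Q$ by a small path. These paths form a closed walk in $G$ together with $P$, and a closed walk is a sum of cycles. So (a) gives
$$P=K_1+\dots+K_n,$$
where each $K_i$ is a small cycle, or a small path from $C$ to $C\cup\{u,v\}$.

**Delete all vertices outside $D$ from both sides.** The path $P$ is unchanged. Every edge of $G$ that leaves $D$ ends in $C$, so the terms on the right behave as follows.

- If $K_i$ misses $C$, it is a cycle, and it either survives whole or disappears.
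- If $K_i$ meets $C$, what remains of it is a disjoint union of paths. Call those with at least one edge *arcs*. Each arc lies in $S$, because $K_i$ is small and meets $C$. An endpoint of an arc has either lost a neighbour on $K_i$, and so lies in $T$, or was already an endpoint of $K_i$, and so is $u$ or $v$.

Thus $P$ is a sum of cycles and arcs. Comparing degrees modulo 2, we see that $u$ and $v$ are exactly the vertices at which an odd number of arcs end, counted with multiplicity. Start at $u$ and follow unused arcs, end to end, for as long as possible. By parity, we can get stuck only at $v$.

Walking along these arcs joins $u$ to $v$ by a $G$-walk in $S$. If $u,v\in T$, then the endpoints of the arcs all lie in $T$. Since arcs are small, jumping from endpoint to endpoint joins $u$ to $v$ by a $G^+$-walk in $T$. ∎

## 3. Recovering the statements in [T2]

This section checks that the Theorem gives Timár's formulations and their lattice cases.

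### Theorems 3 and 4

Timár takes a connected, locally finite graph $G^+$ and a connected subgraph $G$ satisfying (a). He assumes that every edge $e$ of $G^+$ lies on a cycle $O_e$ whose vertices are pairwise $G^+$-adjacent, with $O_e-e\subseteq G$. This forces the two vertex sets to agree, and the paths $O_e-e$ give (b).

He fixes a viewpoint $x$ outside $C$, which is a vertex or an end of $G^+$. Let $U_x$ be the set of vertices joined to $x$ by a $G$-path avoiding $C$. For an end, such a path is a ray belonging to $x$. The set $U_x$ is a union of components of $G-C$. His boundaries
$$\partial^{G}_{\mathrm{vis}_G(x)}(C)\qquad\text{and}\qquad\partial^{G^+}_{\mathrm{vis}_G(x)}(C)$$
are our $T$ and $S$ with $U_x$ in place of $D$. It therefore suffices to check that $U_x$ contains at most one component. This is clear when $x$ is a vertex.

When $x$ is an end, "outside $C$" must be read as "outside the closure of $C$". That is, for some finite $F\subseteq V$, the component $W$ of $G^+-F$ containing the tails of the rays of $x$ is disjoint from $C$. This is automatic for finite $C$, by taking $F=C$. Without this reading both of Timár's statements fail: for $C=\mathbb Z\times\{0\}$ in $\mathbb Z^2$, both boundaries seen from the unique end equal $\mathbb Z\times\{-1,1\}$. Our Theorem applies even then, to each component separately.

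Now let $R,R'$ be $G$-rays in $x$ that avoid $C$. Infinitely many disjoint $G^+$-paths join them. One of these avoids the finite set consisting of $F$, the $G^+$-neighbours of $F$, and $R\setminus W$. This path lies in $W$, and so do all its $G^+$-neighbours. Replacing its edges by small paths gives a $G$-walk in $W$ from $R$ to $R'$. Hence $R$ and $R'$ lie in the same component of $G-C$, as required.

### The variants without (b)

Hypothesis (b) was used only for the edges of $Q$, and an edge of $G$ is already a small path. If $C$ is connected in $G$ and $u,v\in T$, we may take $Q$ in $G$. So in that case (a) alone makes $T$ connected in $G^+$. This is [T2, Lemma 2]. The ends there are ends of $G$, and the preceding paragraph applies with $G$ in place of $G^+$.

Timár's closing remark assumes only that his enlarged graph $H$ satisfies (a). For this version, run Section 2 in $H$. One has $H-C=G-C$, and $Q$ can be taken in $H$, so (b) is again unnecessary.

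### Lattices and boxes

Let $G$ be $\mathbb Z^d$ or the box $\{1,\dots,m\}^d$, and let $G^+$ be the $*$-graph on the same vertices.

For (b), join two $*$-adjacent points by changing their differing coordinates one at a time. This path is small, and it stays in any box containing the two points.

For (a), it suffices to treat the box, since every cycle of $\mathbb Z^d$ lies in a translate of a box. Let $Z$ be a nonempty edge set in the box with all degrees even. Choose a vertex $y$ of $Z$ with the largest coordinate sum. It has two $Z$-neighbours $y-e_i$ and $y-e_j$ with $i\ne j$. The square
$$y,\quad y-e_i,\quad y-e_i-e_j,\quad y-e_j$$
is small and lies in the box. Give each edge a positive weight, namely the larger coordinate sum of its two endpoints. Adding the square to $Z$ keeps all degrees even, removes two edges, and adds at most two lighter ones. By induction on total weight, $Z$ is a sum of unit squares.

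**Corollary** (Kesten; Deuschel–Pisztora; Hammond). *Let $C$ be a $*$-connected subset of $\mathbb Z^d$ or of a box. Let $D$ be a nearest-neighbour component of its complement there. Then the vertices of $D$ that are $*$-adjacent to $C$ form a nearest-neighbour connected set, and those that are nearest-neighbour adjacent to $C$ form a $*$-connected set.*

For finite $C\subset\mathbb Z^d$ with $d\ge2$, taking $D$ to be the infinite component gives the usual statements about exterior boundaries.

The same verification of (a) and (b) works when $G^+$ adds only the diagonals of unit squares to $G$. This gives the refinement for nearest-neighbour connected $C$ that Timár credits to Gielis and Grimmett [GG].

## References

[BB] E. Babson and I. Benjamini, Cut sets and normed cohomology with applications to percolation, *Proc. Amer. Math. Soc.* 127 (1999), 589–597.

[CHP] S. Cannon, T. Helmuth and W. Perkins, Pirogov–Sinai theory beyond lattices, arXiv:2411.07809.

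[Ce] R. Cerf, $\theta(p_c,\mathbb Z^d)=0$?, arXiv:2608.23661.

[DP] J.-D. Deuschel and Á. Pisztora, Surface order large deviations for high-density percolation, *Probab. Theory Related Fields* 104 (1996), 467–482.

[FH] A. Fribergh and A. Hammond, Mass gap for finite connections in supercritical percolation, arXiv:2611.31981.

[GG] G. Gielis and G. Grimmett, Rigidity of the interface in percolation and random-cluster models, *J. Stat. Phys.* 109 (2002), 1–37.

[H] A. Hammond, Greedy lattice animals: geometry and criticality, *Ann. Probab.* 34 (2006), 593–637; version with appendix, arXiv:math/0411459.

[K] H. Kesten, Aspects of first passage percolation, in *École d'été de probabilités de Saint-Flour XIV*, Lecture Notes in Math. 1180, Springer, 1986, 125–264.

[T1] Á. Timár, Cutsets in infinite graphs, *Combin. Probab. Comput.* 16 (2007), 159–166; arXiv:0711.1711.

[T2] Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013), 475–480; arXiv:0711.1713.
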